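# Thermodynamic limit of the Fock-space diagnostics for nonergodic extended states in a quasiperiodic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The typical Feenberg self-energy and the decay of the non-local Fock-space (FS) propagator have been used to separate ergodic, nonergodic extended (NEE) and many-body localized (MBL) states of the interacting generalized Aubry-André-Harper model, on chains of up to 24 sites. We derive their behavior in long chains rigorously, for arbitrary interaction and potential strength and almost every energy density. The spectral fractal dimension is strictly below one in every phase, so the reported jump to one at the NEE-ergodic transition does not survive the thermodynamic limit. At low entropy density we obtain the self-energy exactly, including its prefactor. Elsewhere we isolate the factor in it that is sensitive to ergodicity. We also find the typical non-local propagator for distances up to a fixed fraction of the system size. It has the same factorial form in all phases, and the FS localization length measured over a fixed range vanishes as $1/\ln L$.

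## I. Introduction

Whether an isolated quantum system reaches equilibrium depends on its highly excited eigenstates. In generic systems these are expected to be thermal [1], while a strong random or quasiperiodic potential can lead to many-body localization (MBL) [2]. There has been mathematical progress on random chains [3], but most of what is known about phase diagrams comes from small systems.

The generalized Aubry-André-Harper (GAAH) chain has a single-particle mobility edge [4]. With interactions, numerical work finds nonergodic extended (NEE) states lying in energy between the MBL and ergodic ones [5]. Their fate in long chains is unsettled [6].

Roy, Sutradhar and Banerjee [7] classified the three kinds of states using the real-space single-particle spectrum and two properties of the Fock-space (FS) propagator. The first is the typical Feenberg self-energy [8], $\Delta_t\sim\mathcal N_F^{-(1-D_s)}$, where $\mathcal N_F$ is the number of FS sites. For $L\le24$ they found $D_s=1$ in the ergodic phase and a jump to $D_s\approx0.82$ at energy density $\mathcal E_c=-0.38$. The second is a decay length $\xi_F$, which grew with $L$ for ergodic and NEE states but not for MBL states. They also saw a change in the distribution of the self-energy near $\mathcal E=-0.56$. They left open a theory of this distribution and the scaling of $\xi_F$. Related studies of these quantities [9] are numerical and work at the band centre, and a recent theory of FS correlation lengths [10] concerns MBL eigenstates.

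Here we take $L\to\infty$ at fixed energy density $\mathcal E$, assuming nothing about the phase. Let $\delta$ be the distance of $\mathcal E$ from the band centre and $t$ the hopping. Write $\mathcal N_F\sim e^{s_\infty L}$, and let $\eta\sim e^{-\kappa L}$ be the broadening. We prove three results, which Table I compares with Ref. [7].

1. A typical FS site has spectral weight $e^{-L\Phi(\mathcal E)+o(L)}$ near energy $L\mathcal E$. The rate $\Phi$ is the Legendre transform of a quenched free energy and is positive for all $\delta>0$.
2. For almost every $\mathcal E$, $D_s\le1-\min(\Phi,\kappa)/s_\infty<1$. Where $\Phi>\kappa$, this is an equality, and we determine $\Delta_t$ up to a factor $1+o(1)$.
3. For almost every $\mathcal E$, the typical propagator over $r\le c_0L$ hops is $r!\,t^r/(L\delta)^{r+1}$, with an explicit error bound.

| Quantity | Ref. [7], $L\le24$ | This work, $L\to\infty$ |
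|---|---|---|
| $D_s$ on the ergodic side | $1$ | strictly below $1$ |
| $D_s$ at low energy | fitted | $1-\kappa/s_\infty$ where $\Phi>\kappa$ |
| Distribution of the self-energy at low energy | non-Gaussian, no theory | given by Eq. (20) where $\Phi>\kappa$ |
| $\xi_F$ | grows with $L$ (ergodic, NEE), constant (MBL) | $1/\xi_F=\ln(L\delta/rt)+O(1)$ in every phase |

*Table I. FS diagnostics at finite size and in the thermodynamic limit.*

The closest earlier observation is that eigenstate fractal dimensions fall below one away from the band centre, even in chaotic systems. Vanhala, Järvelin and Ojanen explained this by bounding them with few-body observables [11]. Concentration bounds for the energy of product states, and large deviation principles for translation-invariant chains, are also known [12]. These works do not treat the resolvent at exponentially small broadening or its geometric means.

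Section II defines the model, and Sec. III analyzes the propagator in imaginary time. Sections IV, V and VI derive the three results in turn. Section VII discusses their scope, and the appendices prove three technical estimates.

## II. Model

We study $N=fL$ spinless fermions on an open chain,

$$H=-t\sum_{i=1}^{L-1}(c_i^\dagger c_{i+1}+{\rm h.c.})+\sum_{i=1}^Lh_in_i+V\sum_{i=1}^{L-1}n_in_{i+1},\tag{1}$$

with $h_i=h\cos(2\pi\chi i+\phi)/[1-\alpha\cos(2\pi\chi i+\phi)]$ and $\chi=(\sqrt5-1)/2$. The parameters $t>0$, $h$, $V$, $|\alpha|<1$ and $0<f<1$ are arbitrary. The mean and variance of $h_i$ over $\phi$ are

$$\bar h=\frac h\alpha\big[(1-\alpha^2)^{-1/2}-1\big],\qquad\sigma_h^2=\frac{h^2}{\alpha^2}\big[(1-\alpha^2)^{-3/2}-(1-\alpha^2)^{-1}\big].$$

The sums of $h_i$ and $h_i^2$ over the chain differ from their means by $O(1)$, because the potential is analytic and $\chi$ is badly approximable. We set

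$$\mathcal E_\infty=f\bar h+Vf^2,\qquad\delta=|\mathcal E-\mathcal E_\infty|,\qquad s_\infty=-f\ln f-(1-f)\ln(1-f).$$

*FS lattice.—* In the occupation basis, $H=-tA+\sum_IE_I|I\rangle\langle I|$, where $A$ is the adjacency matrix of the FS lattice. Site $I$ has $d_I$ neighbors. Their diagonal energies differ from $E_I$ by at most $b=2\max_{i,\phi}|h_i|+|V|$. We write $r_{IJ}$ for the hopping distance and $P_{IJ}$ for the number of shortest paths. The eigenvalues are $E_n$, and the real eigenvectors are $\Psi_n$.

A slice consists of the sites with a given value of $\sum_iin_i$. The middle slice is the largest, by unimodality of the Gaussian binomial coefficients [13].

*Diagnostics.—* With $E=L\mathcal E$ and $z=E+i\eta$, let $G_{IJ}=\langle I|(z-H)^{-1}|J\rangle$. As in Ref. [7],

$$\Delta_I={\rm Im}\frac1{G_{II}}-\eta,\qquad\ln\Delta_t=\langle\ln\Delta_I\rangle,\qquad\ln G(r)=\langle\ln|G_{IJ}|\rangle_r.\tag{2}$$

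Both averages are uniform in $\phi$. The first runs over sites of the middle slice, and the second over its pairs at even distance $r$. By $D_s$ we mean any limit point of $1+\ln\Delta_t/\ln\mathcal N_F$. Reference [7] divides all energies by $\sqrt L$, which does not affect $D_s$, $\Delta_t/\eta$ or $\xi_F$.

The broadening may be any measurable function of $\mathcal E$ such that $-L^{-1}\ln\eta$ converges locally uniformly to a continuous $\kappa(\mathcal E)>0$. This includes the Gaussian estimate of the level spacing used in Ref. [7]. For the true mean spacing, $\kappa$ is the entropy density $s(\mathcal E)$.

*Typical sites.—* Let $\mathbb E_f$ denote the average over independent occupations with mean $f$. In that ensemble the middle slice has probability at least $L^{-3}$, since $N=fL$ is the most likely particle number and there are at most $L^2/4+1$ slices. Suppose a function $\Theta_I$ changes by $O(1)$ when one occupation is flipped. McDiarmid's inequality [14] then gives, on the middle slice,

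$$\Pr(|\Theta_I-\mathbb E_f\Theta|>y)\le2L^3e^{-cy^2/L}.\tag{3}$$

This applies to $E_I$ and $d_I$, whose means are $L\mathcal E_\infty+O(1)$ and $2f(1-f)(L-1)$.

*Conventions.—* The substitution $c_i\to(-1)^ic_i$ turns $-H$ into the model with $(-h,-V)$. Together with $E\to-E$, it preserves the quantities (2). It therefore suffices to treat a compact interval $\mathcal K$ of energy densities lying a distance $\delta_0>0$ below $\mathcal E_\infty$.

Positive constants $c,C$ may depend on the model and the energy densities considered, but not on $L,\phi,I,J$ or $r$. We always take $L$ large. On $\mathcal K$ we have $\eta_0\le\eta\le e^{-cL}$, with $\eta_0=e^{-CL}$.

A statement holds *typically* if it fails with probability at most $e^{-cL}$. A site is *regular* if $E_I\ge L(\mathcal E_\infty-\delta_0/4)$ and $d_I\ge f(1-f)L$. By Eq. (3), sites are typically regular.

## III. Fock-space propagator in imaginary time

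### A. Sum over hopping paths

Let $Z_{IJ}(\tau)=\langle I|e^{-\tau H}|J\rangle$ and $Z_I=Z_{II}$. For $\tau\ge0$, the Dyson series in $t$ has only positive terms. Along a path of $n$ hops, the diagonal energy stays within $bn$ of $E_I$. Hence

$$(e^{\theta_-A})_{IJ}\le e^{\tau E_I}Z_{IJ}(\tau)\le(e^{\theta_+A})_{IJ},\qquad\theta_\pm=t\tau e^{\pm b\tau}.\tag{4}$$

We claim that, for all $\theta\ge0$ and with $r=r_{IJ}$,

$$P_{IJ}\frac{\theta^r}{r!}\le(e^{\theta A})_{IJ}\le P_{IJ}\frac{\theta^r}{r!}\,e^{N\theta^2}.\tag{5}$$

The lower bound is the contribution of the shortest paths. For the upper bound we use raising and lowering operators and order polytopes, which are standard in lattice-path counting [15].

Extend the chain to the whole line. This adds paths but no shortest ones. Then $A=U+U^\dagger$ with $U=\sum_ic_{i+1}^\dagger c_i$, and $[U,U^\dagger]=0$. Setting $W(I,K)=\langle K|e^{\theta U}|I\rangle$, we get

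$$(e^{\theta A})_{IJ}=\sum_KW(I,K)W(J,K).$$

Label the particles from left to right. Let $Q$ be the configuration in which each particle takes the larger of its positions in $I$ and $J$. Only configurations $K$ reachable from $Q$ by right hops contribute.

The number $W(I,K)$ is the volume of the allowed assignments of times in $[0,\theta]$ to the hops from $I$ to $K$. There are two constraints:

- Each particle makes its hops in order.
- The hop of particle $k$ onto a site follows the hop of particle $k+1$ off that site, whenever both occur.

Dropping the constraints that link hops of $I\to Q$ to hops of $Q\to K$ gives $W(I,K)\le W(I,Q)W(Q,K)$. The same holds for $J$, so

$$(e^{\theta A})_{IJ}\le W(I,Q)W(J,Q)\,(e^{\theta A})_{QQ}.$$

Ignoring exclusion bounds the last factor by $(\sum_k\theta^{2k}/k!^2)^N\le e^{N\theta^2}$.

On a shortest path, each particle moves in one direction only. Because both endpoints are ordered, a particle can be blocked only by a neighbor moving the same way. The shortest paths are thus arbitrary interleavings of the right hops $I\to Q$ with the left hops $Q\to J$. This gives $W(I,Q)W(J,Q)=P_{IJ}\theta^r/r!$ and proves Eq. (5).

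For $I=J$ we need one more order. Let $a$ be the adjacency matrix of the real-space chain. Then $(e^{\theta A})_{II}$ is the determinant of $e^{\theta a}$ restricted to the occupied sites. Expanding the trace of the logarithm gives $\ln(e^{\theta A})_{II}=d_I\theta^2/2+O(L\theta^3)$. By Eq. (4), and by the symmetry of Sec. II for $\tau<0$,

$$\ln Z_I(\tau)=-\tau E_I+\tfrac12t^2d_I\tau^2+O(L|\tau|^3)\tag{6}$$

in an $L$-independent neighborhood of $\tau=0$.

### B. Smooth and resonant parts

For any $T>0$ we have the exact decomposition $G_{IJ}=F_{IJ}+R_{IJ}$, where

$$F_{IJ}=-\int_0^Te^{\tau z}Z_{IJ}(\tau)\,d\tau,\qquad R_{IJ}=\sum_n\Psi_n(I)\Psi_n(J)\frac{e^{T(z-E_n)}}{z-E_n}.\tag{7}$$

In this subsection we take a rational $T\le1/10$ so small that $\gamma=t^2e^{2bT}$ satisfies $16\gamma T\le\delta_0$. Let $I$ be regular, let $E$ lie within distance 2 of $L\mathcal K$, and let $r=r_{IJ}\le c_0L$ with $c_0$ small. Then $X=E_I-E\ge\delta_0L/2$ and $X'=X-br\ge\delta_0L/4$. We show that

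$$F_{IJ}(E)=-\frac{P_{IJ}\,t^r}{X^{r+1}}\exp\Big[O\Big(\frac{(r+1)^2}L\Big)\Big].\tag{8}$$

Equations (4) and (5), with the Chernoff bound for a gamma distribution, give

$$-F_{IJ}(E)\ge P_{IJ}t^r(X+br)^{-r-1}\big(1-2^{r+1}e^{-XT/2}\big).$$

The last factor is $1-O(e^{-cL})$ for small $c_0$.

In the other direction, $-F_{IJ}(E)\le P_{IJ}t^r\Omega(\gamma L)$, where

$$\Omega(y)=\int_0^T\frac{\tau^r}{r!}e^{-X'\tau+y\tau^2}d\tau.$$

The derivative $\partial_y\ln\Omega$ is the mean of $\tau^2$ under this weight. For $0\le y\le\gamma L$, the ratio of the weight to $\tau^re^{-X'\tau/2}$ is nonincreasing. The mean is therefore at most $4(r+1)(r+2)/X'^2$. Integrating in $y$ and using $\Omega(0)\le X'^{-r-1}$ proves Eq. (8).

Since $Z_{IJ}\ge0$, moving off the real axis changes $F_{IJ}$ by a relative amount at most $T\,{\rm Im}\,z$.

Finally, $E_J-E\ge X'$, so $e^{TE}\sqrt{Z_I(T)Z_J(T)}\le e^{-T\delta_0L/8}$. The Cauchy-Schwarz inequality then gives

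$$|R_{IJ}|\le e^{-T\delta_0L/8}\sum_n\frac{a_n}{|z-E_n|},\qquad a_n\ge0,\quad\sum_na_n\le1,\tag{9}$$

with $a_n$ independent of $z$.

## IV. Spectral weight of a Fock-space site

Let $\mu_I$ be the sum of $\Psi_n(I)^2$ over the window $|E_n-E|\le w$, where $w=L^{2/3}$. We show that the limit in

$$\lambda(\tau)=\lim_{L\to\infty}\frac1L\mathbb E_f\ln Z_I(\tau),\qquad\Phi(\mathcal E)=\sup_\tau\,[-\tau\mathcal E-\lambda(\tau)]\tag{10}$$

exists and is independent of $\phi$. We also show that, in the interior of the interval where $\Phi$ is finite,

$$L^{-1}\ln\mu_I\to-\Phi(\mathcal E)\quad\text{in probability}.\tag{11}$$

We use Araki's locality estimates [16] in the following form. Consider a spin chain with uniformly bounded on-site and nearest-neighbor terms, not necessarily translation invariant. Let $H'$ be its Hamiltonian with one bond removed, and put $M=e^{-\tau H/2}e^{\tau H'/2}$. Let $M^{(\ell)}$ be the same operator for the chain truncated to $\ell$ sites on either side of that bond. For any $\tau_0$ and all $|\tau|\le\tau_0$,

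$$\|M^{\pm1}\|\le g,\qquad\|M-M^{(\ell)}\|\le\varepsilon_\ell.\tag{12}$$

Here $g$ and $\varepsilon_\ell$ do not depend on the length of the chain, and $\varepsilon_\ell$ decays faster than any exponential. After a Jordan-Wigner transformation, this applies to Eq. (1).

*Existence of the limit.—* Since $Z_I=\|e^{-\tau H/2}|I\rangle\|^2$, removing a bond changes $\ln Z_I$ by at most $2\ln g$. Cutting the chain into blocks of length $\ell$ therefore changes $L^{-1}\mathbb E_f\ln Z_I$ by $O(1/\ell)$. Each block contributes a continuous function of its phase, and the phases are equidistributed. Taking $L\to\infty$ and then $\ell\to\infty$ shows that the limit exists uniformly in $\phi$.

Removing the two bonds around a site shows that one flip changes $\ln Z_I$ by $O(1)$. By Eq. (3), for fixed $\tau$ and $\epsilon>0$, typically $|\ln Z_I-L\lambda|\le\epsilon L$.

*Weight of the window.—* The inequality $\mu_I\le e^{|\tau|w}e^{\tau E}Z_I(\tau)$ gives the upper bound in Eq. (11).

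For the lower bound, note that $\tau\mathcal E+\lambda(\tau)\to\infty$ as $|\tau|\to\infty$, because $\Phi$ is finite on both sides of $\mathcal E$. The convex function $\tau E+\ln Z_I(\tau)$ therefore typically has its minimum at a point $\tau_I$ in a fixed interval $[-\tau_0,\tau_0]$. The functions $L^{-1}\ln Z_I$ are uniformly Lipschitz, so the minimum is $-L\Phi+o(L)$ in probability.

The distribution $\Psi_n(I)^2e^{-\tau_IE_n}/Z_I(\tau_I)$ has mean energy $E$. By Appendix A, its variance is at most $CL$. At least half of it thus lies in the window, and $\mu_I\ge\frac12e^{-\tau_0w}e^{\tau_IE}Z_I(\tau_I)$. This proves Eq. (11).

*Size of the rate.—* Equation (6) gives $\lambda=-\tau\mathcal E_\infty+f(1-f)t^2\tau^2+O(|\tau|^3)$. Since $\lambda$ is convex, $\Phi>0$ for every $\delta>0$, and

$$\Phi=\frac{\delta^2}{4f(1-f)t^2}+O(\delta^3).\tag{13}$$

Below the band centre, only $\tau>0$ matters in Eq. (10).

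Equation (3) also holds for a uniform site of the whole FS lattice. Jensen's inequality then gives $\lambda\le\lim L^{-1}\ln({\rm Tr}\,e^{-\tau H}/\mathcal N_F)$. Taking Legendre transforms,

$$\Phi(\mathcal E)\ge s_\infty-s(\mathcal E).\tag{14}$$

For $V\ge0$ and $\mathcal E<f\bar h$ there is also an explicit bound,

$$\Phi(\mathcal E)\ge\frac{2(f\bar h-\mathcal E)^2}{2t^2+\sigma_h^2}.\tag{15}$$

To derive it, subtract $\bar h$ from the potential and apply Jensen's inequality to $\mathbb E_f$. For $\tau\ge0$, dropping the interaction increases the trace in each particle-number sector. Hence

$$\lambda+\tau f\bar h\le\limsup\frac1L\sum_k\ln(1-f+fe^{-\tau y_k}),$$

where $y_k$ are the single-particle energies minus $\bar h$. They satisfy $\sum_ky_k=O(1)$ and $\sum_ky_k^2=L(2t^2+\sigma_h^2)+O(1)$. Hoeffding's lemma bounds each logarithm by $-f\tau y_k+\tau^2y_k^2/8$. Optimizing over $\tau$ gives Eq. (15).

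## V. Feenberg self-energy

### A. Spectral fractal dimension

For almost every $\mathcal E$, we prove

$$\boxed{\,1-\frac\kappa{s_\infty}\le D_s\le1-\frac{\min(\Phi,\kappa)}{s_\infty}<1.\,}\tag{16}$$

To locate $D_s$ within these bounds, define the local density of states normalized to the window,

$$\rho_I=\frac1{\mu_I}\sum_{|E_n-E|\le w}\frac{\eta\,\Psi_n(I)^2}{(E-E_n)^2+\eta^2}.$$

For almost every $\mathcal E$ with $\Phi<\infty$, we also prove that, in probability,

$$\frac{\ln\Delta_I}L=\max\Big\{-\kappa,\;-\Phi+\frac{\ln\rho_I}L\Big\}+o(1),\qquad\frac{\ln\rho_I}L\le o(1).\tag{17}$$

*Bounds for all sites.—* The Schur complement formula gives $\Delta_I=\eta\int d\nu_I(x)/|z-x|^2$. The positive measure $\nu_I$ has mass $t^2d_I$ and is supported in $|x|\le CL$. Thus

$$c\eta/L^2\le\Delta_I\le CL/\eta.\tag{18}$$

This gives the lower bound in Eq. (16). It also shows that $|\ln\Delta_I|\le CL$, so atypical sites contribute $o(1)$ to $\ln\Delta_t$.

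*Resonances.—* For rational $T>0$, put

$$Y_I=\frac1{Z_I(T)}\sum_n\frac{\Psi_n(I)^2e^{-TE_n}}{|E+i\eta_0-E_n|}.$$

Its integral over $\mathcal E\in\mathcal K$ is at most $CL^{-1}\ln(L/\eta_0)\le C$. By Markov's inequality and the Borel-Cantelli lemma, almost every $\mathcal E$ has the following property: for each rational $T>0$, $\langle Y_I\rangle\le L^2$ for all large $L$.

Fix such an $\mathcal E$. For every $\epsilon>0$, Markov's inequality and the concentration of $\ln Z_I$ show that typically

$$\sum_n\Psi_n(I)^2\frac{e^{T(E-E_n)}}{|z-E_n|}\le e^{L[T\mathcal E+\lambda(T)+\epsilon]}.\tag{19}$$

The left side bounds both $|R_{II}|$ and $e^{-Tw}\mu_I\rho_I$.

*Conclusion.—* With the small $T$ of Sec. III B, $T\mathcal E+\lambda(T)<0$. Equations (8) and (19) then give $|G_{II}|=X^{-1}[1+O(1/L)]$ typically.

Now $\Delta_I+\eta=-{\rm Im}\,G_{II}/|G_{II}|^2$. The window contributes $\mu_I\rho_I$ to the numerator, and all other levels contribute at most $\eta$. Together with Eq. (18), this gives typically

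$$\ln\Delta_I=\ln\max(\eta,\mu_I\rho_I)+O(\ln L).$$

Choosing $T$ to approach the supremum in Eq. (10), Eq. (19) shows that typically $\mu_I\rho_I\le e^{-L\Phi'}$ for every $\Phi'<\Phi$. This proves Eq. (16). Inserting Eq. (11) proves Eq. (17).

The upper bound in Eq. (16) is the value that ergodic eigenstates would give. Suppose that, with probability tending to one, the levels within $\eta e^{o(L)}$ of $E$ carry a fraction at least $\eta e^{-o(L)}$ of $\mu_I$. This is the random-matrix expectation when $\eta$ is no smaller than the level spacing. Then $\ln\rho_I=o(L)$, and Eq. (17) makes the upper bound an equality. None of our other statements uses this supposition.

### B. Distribution of the self-energy at low entropy

Suppose that $\Phi>\kappa$. For $\kappa=s$, Eq. (14) shows that this includes the whole range $0<s(\mathcal E)<s_\infty/2$. For almost every such $\mathcal E$, typically

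$$\Delta_I=\eta\,\frac{t^2d_I}{(E-E_I)^2}\,\big[1+O(1/L)\big].\tag{20}$$

By Eqs. (3) and (18), the variance of $\ln\Delta_I$ is then $O(\ln L/L)$, and

$$\boxed{\,\Delta_t=\eta\,\frac{2f(1-f)t^2}{L\delta^2}\,[1+o(1)],\qquad D_s=1-\frac\kappa{s_\infty}.\,}\tag{21}$$

To derive Eq. (20), choose a rational $T$ with $T\mathcal E+\lambda(T)<-\kappa$. By Eq. (19), typically $|R_{II}|\le\eta e^{-cL}$. Expanding $e^{i\eta\tau}$ in Eq. (7) gives

$$G_{II}=-m_0-i\eta m_1+O(\eta e^{-cL}),\qquad m_j=\int_0^T\tau^je^{\tau E}Z_I(\tau)\,d\tau.$$

The function $e^{\tau E}Z_I$ is log-convex and equals 1 at $\tau=0$. It is typically below $e^{-\kappa L}$ at $\tau=T$, and hence below $e^{-\kappa L\tau/T}$ throughout. Times beyond $L^{-1}\ln^2L$ therefore contribute less than any power of $1/L$. At shorter times, Eq. (6) gives

$$e^{\tau E}Z_I=e^{-X\tau}\big[1+\tfrac12t^2d_I\tau^2+O(L\tau^3+L^2\tau^4)\big].$$

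Integrating,

$$m_0=\frac1X\Big[1+\frac{t^2d_I}{X^2}+O(L^{-2})\Big],\qquad m_1=\frac1{X^2}\Big[1+\frac{3t^2d_I}{X^2}+O(L^{-2})\Big].$$

Since $\Delta_I/\eta=m_1/m_0^2-1+O(e^{-cL})$, Eq. (20) follows. In this regime $D_s$ is fixed by the broadening and carries no information about the multifractality of eigenstates.

### C. Comparison with the reported transitions

Reference [7] studies the transitions at $t=V=1$, $f=1/4$, $\alpha=-0.8$ and $h=0.6$. There $\bar h=-1/2$, $\sigma_h^2=25/24$, $\mathcal E_\infty=-1/16$ and $s_\infty\approx0.5623$. For $\mathcal E<-1/8$, Eq. (15) becomes

$$\Phi\ge\tfrac{48}{73}\big(\mathcal E+\tfrac18\big)^2.$$

The broadening used there has $\kappa\approx0.5$ near $\mathcal E_c$. Hence $D_s<0.97$ for almost every $\mathcal E\in(-0.38,-0.30)$, and $D_s<0.93$ for almost every $\mathcal E\in(-0.38,-0.37)$. Both intervals lie on the ergodic side of the reported transition. The volumic scaling form, in which $\Delta_t$ tends to a constant for $\mathcal E>\mathcal E_c$, cannot hold as $L\to\infty$.

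The next comparisons use quadratic approximations and are estimates, not theorems. Equation (13) puts the upper bound on $D_s$ near $0.76$ at $\mathcal E_c$, close to the reported $0.82$. It also gives a decay length $1/\Phi$ of about 50 sites at $\mathcal E=-0.18$ and 500 sites at $\mathcal E=-0.10$. The decay of $\Delta_t$ would not be visible there for $L\le24$.

A Gaussian density of states gives $\kappa=s_\infty-\delta^2/2\sigma^2$, with $\sigma^2=f(1-f)(2t^2+\sigma_h^2)+V^2f^2(1-f)^2\approx0.605$. The crossing $\Phi=\kappa$ then lies at $\mathcal E\approx-0.57$. This suggests that the change of statistics seen at $-0.56$ marks the onset of Eq. (20).

## VI. Fock-space localization length

There is a $c_0>0$ such that, for almost every $\mathcal E\in\mathcal K$ and uniformly in even $r\le c_0L$,

$$\boxed{\,\ln G(r)=\ln\frac{r!\,t^r}{(L\delta)^{r+1}}+O\Big((r+1)\sqrt{\frac{r+\ln L}L}\Big).\,}\tag{22}$$

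The potential and the interaction enter the leading term only through the position of the band centre.

Reference [7] normalizes $G(r)$ at the smallest distance and extracts $\xi_F$ from its slope. For $4\le r\le c_0L$, Eq. (22) gives

$$\frac1{\xi_F}\equiv\frac{\ln G(2)-\ln G(r)}{r-2}=\ln\frac{L\delta}{rt}+O(1).\tag{23}$$

Thus $\xi_F\sim1/\ln L$ over a fixed range, and $\xi_F\to0$ over any range $r=o(L)$. For $r=xL$ with small $x$, $1/\xi_F=\ln(e\delta/xt)+O(\sqrt x)$. All three statements hold regardless of the phase.

*Shortest paths.—* Call a pair *good* if $I$ is regular and $\ln(r!/P_{IJ})\le Cr^2/L+\ln^8L$. This condition does not depend on $\mathcal E\in\mathcal K$. Appendix B shows that a pair fails to be good with probability $O(Le^{-\ln^2L})$. It also shows that $P_{IJ}\le r!$ and

$$\Big\langle1_{\rm good}\ln\frac{r!}{P_{IJ}}\Big\rangle_r\le\frac{Cr^2}L,\qquad\big\langle|E_I-L\mathcal E_\infty|\big\rangle_r\le C\sqrt{L(r+\ln L)}.\tag{24}$$

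By Eq. (8), $\langle1_{\rm good}\ln|F_{IJ}|\rangle_r$ equals the right side of Eq. (22). It remains to replace $F_{IJ}$ by $G_{IJ}$ and to include the other pairs. Zeros of $G_{IJ}$ could dominate a geometric mean, so both steps use the logarithmic estimate (C1) of Appendix C.

*Good pairs.—* We have $r!(t/CL)^r\ge e^{-Lc_0\ln(C'/c_0)}$ for small $c_0$. Reducing $c_0$ if necessary, Eq. (8) gives $|F_{IJ}|\ge e^{-T\delta_0L/16}$. This holds for $0\le{\rm Im}\,z\le3$ and ${\rm Re}\,z$ within distance 2 of $L\mathcal K$. By Eq. (9),

$$|R_{IJ}/F_{IJ}|\le e^{-cL}\sum_n\frac{a_n}{|z-E_n|}.$$

Apply Eq. (C1) to $\Xi=1+R_{IJ}/F_{IJ}$, with $\Lambda=1$ and $E_0\in L\mathcal K$. Both terms in its bracket are $O(Le^{-cL})$. Covering $L\mathcal K$ by intervals of length 2 gives

$$\int_{\mathcal K}\big|\ln|G_{IJ}/F_{IJ}|\big|\,d\mathcal E\le e^{-cL}.$$

*Other pairs.—* Take $\Lambda=CL$ with $\Lambda\ge2\|H\|$ and $L\mathcal K\subset[-\Lambda,\Lambda]$. The function $z^{r+1}G_{IJ}(z)$ is analytic for $|z|\ge\Lambda$ and equals $P_{IJ}(-t)^r$ at infinity. By Jensen's formula, the mean of $\ln|G_{IJ}|$ on the circle $|z|=\Lambda$ is at least $-CL\ln L$.

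Since $|G_{IJ}|\le1$ on that circle, it contains a point $z_1$ with $\pi/3\le\arg z_1\le2\pi/3$ and $\ln|G_{IJ}(z_1)|\ge-CL\ln L$. Also $|G_{IJ}|\le2/\eta_0$ for ${\rm Im}\,z\ge\eta_0/2$. Equation (C1) with $\Xi=G_{IJ}$ and $E_0=0$ now gives

$$\int_{\mathcal K}\big|\ln|G_{IJ}|\big|\,d\mathcal E\le CL^3.$$

Combining the two cases, the integral over $\mathcal K$ of

$$\sum_{r\le c_0L}\big|\ln G(r)-\langle1_{\rm good}\ln|F_{IJ}|\rangle_r\big|$$

decays faster than any power of $L$. By the Borel-Cantelli lemma, the sum is eventually below $1/L$ for almost every $\mathcal E$. This proves Eq. (22).

Within its stated error, Eq. (8) coincides with the forward-scattering approximation, which is usually justified by strong disorder [17]. Here it is controlled by the extensive detuning $L\delta$, so it holds even at $h=0$.

## VII. Discussion and conclusions

We have derived the large-$L$ behavior of the two FS diagnostics of Ref. [7] in the interacting GAAH model. At a fixed energy density away from the band centre, a typical FS site is probed far in the tail of its own energy distribution. As a result, $\Delta_t$ vanishes exponentially in every phase, and the non-local propagator takes the same form in every phase up to extensive distances.

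Equation (17) shows how to repair the first diagnostic. The normalized quantity $\rho_I$ has the thermodynamic factor $e^{-L\Phi}$ removed. Its exponential decay would show that spectral weight is unevenly spread on the scale $\eta$, which the decay of $\Delta_t$ alone does not.

We do not decide whether an NEE phase exists, and a singularity of $D_s$ between values below one remains possible. Nor do we address the real-space findings of Ref. [7] on the single-particle mobility edge and the MBL proximity effect. The results of Secs. V and VI exclude a set of energy densities of measure zero, including the band centre, so they do not conflict with Ref. [9]. Distances beyond $c_0L$ may still carry information about the phase. The constants are not optimized, and the asymptotic forms need not be accurate for $L\le24$.

## Appendix A: Energy variance after imaginary-time evolution

We show that the normalized state $e^{-\tau H/2}|I\rangle$ has energy variance at most $CL$, uniformly in $I$, $\phi$ and $|\tau|\le\tau_0$. The argument adapts the exchange of two independent copies used for classical Markov fields [18].

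Let $O_1$ and $O_2$ be terms of $H$ with $j$ sites between them. Place $\ell=\lfloor\sqrt{j/2}\rfloor$ disjoint windows of $2\ell$ sites in the gap, and remove their central bonds one at a time. The state becomes $M_1\cdots M_\ell|\psi_0\rangle$, where $\psi_0$ factorizes across every removed bond.

Replace each $M_k$ by its truncation to window $k$. By Eq. (12), this changes the normalized state by at most $C\ell g^{2\ell}\varepsilon_\ell\le Ce^{-\ell}$. For the truncated operators write $M_k^\dagger M_k=g^{-2}+B_k$, with $0\le B_k\le g^2$. The $B_k$ commute with one another and with $O_1$ and $O_2$.

For $O\in\{1,O_1,O_2,O_1O_2\}$, the expectation value is $\sum_Sp_O(S)$. Here $S$ runs over subsets of the windows, and

$$p_O(S)\propto g^{-2|S|}\langle\psi_0|O\prod_{k\notin S}B_k|\psi_0\rangle,\qquad\sum_Sp_1(S)=1.$$

Positivity gives $|p_O|\le\|O\|p_1$ and $p_1(S)\le g^4p_1(S\cup\{k\})$. Under $p_1$, each $k$ thus belongs to $S$ with conditional probability at least $p=(1+g^4)^{-1}$, whatever the rest of $S$ is. If $k\in S$, then $p_O(S)$ factorizes into parts to the left and right of bond $k$.

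The covariance is

$$\sum_{S,S'}\big[p_{O_1O_2}(S)p_1(S')-p_{O_1}(S)p_{O_2}(S')\big].$$

If $S$ and $S'$ intersect, exchange their parts to the right of the first common element. This involution maps the first product to the second, so all intersecting pairs cancel. The disjoint pairs contribute at most $2\|O_1\|\|O_2\|(1-p^2)^\ell$.

Covariances are therefore $O(e^{-c\sqrt j})$. Summing over all pairs of terms gives a variance $O(L)$.

## Appendix B: Statistics of pairs on the middle slice

Given $I$, describe $J$ by the net number $u_i$ of particles moved to the right across bond $i$. Then $r=\sum_i|u_i|$ and $|u_i-u_{i-1}|\le1$. The two sites share a slice exactly when $\sum_iu_i=0$.

*Distribution of $I$.—* The number $\mathcal N_r(I)$ of partners at distance $r$ is at most $2^r\binom{L+r}r\le(4L)^r/r!$.

A regular site allows at least $\beta L$ hops in each direction, where $\beta=f(1-f)/3$. Assume $3r\le\beta L/2$. Choosing $r/2$ hops of each direction on pairwise non-adjacent bonds gives $\mathcal N_r(I)\ge(\beta L/2)^r/r!$.

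At least half the sites are regular. The probability of any $I$ in the pair average is therefore at most $2(8/\beta)^r$ times its uniform probability, and Eq. (3) holds with this extra factor. This gives the second bound in Eq. (24). For small $c_0$, it also makes irregular sites exponentially rare.

*Number of paths.—* A *cluster* is a maximal run of bonds with $u_i\ne0$, and its size is the sum of $|u_i|$ over the run. All hops in a cluster have the same direction. Different clusters involve disjoint sites, so their hops can be interleaved freely. If there are $k_m$ clusters of size $m$, then

$$0\le\ln(r!/P_{IJ})\le\sum_{m\ge2}k_m\ln m!\le\sum_{m\ge2}m^2k_m.$$

Fix a regular $I$, and consider a partner with an ordered list of $j$ marked clusters of size $m$. Erase these clusters. Then insert, in order, $jm$ isolated single hops with the same directions as the erased ones. This can be done in at least $(\beta L/2)^{jm}$ ways, and it always yields another partner at distance $r$.

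There are at most $\mathcal N_r(I)\,r^{jm}$ outcomes with the inserted hops marked. Each has at most $(3^mL)^j$ preimages, because a cluster is fixed by its first bond and $m$ increments of $u$. Conditionally on $I$, therefore,

$$\Big\langle\binom{k_m}j\Big\rangle\le\frac{(Lq^m)^j}{j!},\qquad q=\frac{6r}{\beta L}.$$

Take $c_0$ so small that $q\le1/e$. The case $j=1$ gives the first bound in Eq. (24).

We also obtain $\Pr(k_m\ge j)\le e^{-j}$ for $j\ge e^2Lq^m$. Except with probability $O(Le^{-\ln^2L})$, every $k_m$ is then at most $e^2Lq^m+\ln^2L$, and no cluster has size above $\ln^2L$. In that case $\ln(r!/P_{IJ})\le Cr^2/L+\ln^8L$, so the pair is good.

## Appendix C: Energy average of a logarithm

Let $\Lambda\ge1$, and let $\mathcal D$ be the upper half-disc of radius $2\Lambda$ centered at $E_0+i\eta_0/2$. Let $z_1$ satisfy $|z_1-E_0|=\Lambda$ and $\pi/3\le\arg(z_1-E_0)\le2\pi/3$. Suppose $\Xi$ is analytic near the closure of $\mathcal D$, and $\eta(E)\in[\eta_0,1/2]$ is measurable. Then

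$$\int_{|E-E_0|\le\Lambda}\big|\ln|\Xi(E+i\eta)|\big|\frac{dE}\Lambda\le C\ln\frac\Lambda{\eta_0}\Big[\oint_{\partial\mathcal D}\ln^+|\Xi|\,\frac{|dz|}\Lambda+\ln^-|\Xi(z_1)|\Big],\tag{C1}$$

where $\ln^\pm x=\max(\pm\ln x,0)$.

To prove this, map $\mathcal D$ conformally onto the unit disc, sending $z_1$ to $0$. After rescaling by $\Lambda$, the map has bounded derivative and is bi-Lipschitz away from the two corners. Let $m$ be the image of $dE/\Lambda$ under the map from $E$ to the point corresponding to $E+i\eta(E)$. It gives mass at most $Cy$ to any disc of radius $y$. Its support lies at distance at least $d=c\eta_0/\Lambda$ from the unit circle.

Let $\zeta_k$ be the zeros of $\Xi$ in the unit disc. The Poisson-Jensen formula reads

$$\ln|\Xi(v)|=\oint\mathcal P(v,\zeta)\ln|\Xi(\zeta)|\frac{|d\zeta|}{2\pi}-\sum_k\Gamma(v,\zeta_k),$$

with kernels

$$\mathcal P=\frac{1-|v|^2}{|v-\zeta|^2}\le\frac2{|v-\zeta|},\qquad\Gamma=\ln\Big|\frac{1-\bar\zeta v}{v-\zeta}\Big|\le\ln\Big(1+\frac{2(1-|\zeta|)}{|v-\zeta|}\Big).$$

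The two properties of $m$ give $\int\mathcal P\,dm\le C\ln(1/d)$ and $\int\Gamma\,dm\le C(1-|\zeta|)\ln(1/d)$. For the second bound, integrate directly when $1-|\zeta|\ge d/2$, and otherwise use $|v-\zeta|\ge d/2$.

Evaluating the Poisson-Jensen formula at $v=0$, where $\Gamma(0,\zeta)\ge1-|\zeta|$, gives

$$\oint\big|\ln|\Xi|\big|\frac{|d\zeta|}{2\pi}+\sum_k(1-|\zeta_k|)\le2\oint\ln^+|\Xi|\frac{|d\zeta|}{2\pi}+\ln^-|\Xi(0)|.$$

Combining this with the two kernel bounds and mapping back to $\mathcal D$ proves Eq. (C1).
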